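# Optimal one-sided confidence intervals from one supporting hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Kolesár found the one-sided confidence interval for a linear functional that minimizes a worst-case quantile of excess length over a convex class. The known proofs start from a pair of functions attaining the modulus of continuity and perturb that pair. We give a short proof in the opposite order. A supporting hyperplane produces an optimal interval directly, and the explicit formula is then the equality case of Cauchy–Schwarz. The optimality statement no longer requires the modulus to be attained. The same lemma proves their second theorem, on minimum expected length, without its existence hypothesis.

## 1. The theorem

Let $\mathcal G\subseteq\mathcal F$ be nonempty convex subsets of a real vector space. Let $L$ be a linear functional on that space and $K$ a linear map into a real Hilbert space $H$. We observe
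$$Y=Kf+\sigma\varepsilon,\qquad f\in\mathcal F,$$
where $\sigma>0$ is known and $\varepsilon$ is standard Gaussian noise, so that $\langle w,\varepsilon\rangle\sim N(0,\|w\|^2)$ for $w\in H$. Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha)$. Throughout, $Z$ denotes a standard normal variable.

A statistic $c$, possibly randomized, is *valid* if the interval $[c,\infty)$ has coverage $P_f(c\le Lf)\ge1-\alpha$ for every $f\in\mathcal F$. Its worst-case $\beta$-quantile of excess length over $\mathcal G$ is
$$Q_\beta(c)=\sup_{g\in\mathcal G}q_{g,\beta}(Lg-c),\qquad q_{g,\beta}(X)=\inf\{x:P_g(X\le x)\ge\beta\}.$$

The set $D=\{g-f:g\in\mathcal G,\ f\in\mathcal F\}$ is convex and contains $0$. Hence the *ordered modulus*
$$\omega(t)=\omega(t;\mathcal F,\mathcal G)=\sup\{Lh:h\in D,\ \|Kh\|\le t\}$$
is nonnegative, nondecreasing and concave. Replacing $h$ by $sh$ and letting $s\uparrow1$ shows that
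$$\omega(t)=\sup\{Lh:h\in D,\ \|Kh\|<t\}\qquad(t>0).\tag{1}$$
The definition and (1) apply to any two convex sets that intersect.

Fix $\delta>0$ with $\omega(\delta)<\infty$. Let $d=\omega'(\delta)\ge0$ be the derivative, or any supergradient if $\omega$ is not differentiable at $\delta$. With $b=\omega(\delta)-d\delta$, this means
$$\omega(t)\le b+dt\qquad(t\ge0).\tag{2}$$

**Theorem 1.** *Let $\beta=\Phi(\delta/\sigma-z)$.*

*(a) The minimum of $Q_\beta(c)$ over all valid $c$ is $\omega(\delta)$. It is attained by an affine function of $Y$.*

*(b) Suppose that $f^*\in\mathcal F$, $g^*\in\mathcal G$ and $h^*=g^*-f^*$ satisfy $Lh^*=\omega(\delta)$ and $\|Kh^*\|=\delta$. Put $f_M=(f^*+g^*)/2$ and*
$$\hat L=Lf_M+\frac d\delta\langle Kh^*,\,Y-Kf_M\rangle,\qquad
\hat c=\hat L-\sup_{f\in\mathcal F}(E_f\hat L-Lf)-z\sigma d .$$
*Then $\hat c$ is valid and attains the minimum in (a). Its coverage is smallest at $f^*$, where it equals $1-\alpha$ if $d>0$. Every quantile of its excess length is maximized over $\mathcal G$ at $g^*$.*

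Part (b) is the main theorem, Theorem 3.1, of Armstrong and Kolesár [1]. The proviso $d>0$ for exact coverage is implicit there and cannot be dropped. For example, if $K$ and $L$ are the identity, $\mathcal F=\mathcal G=[0,1]$, $\delta=1$ and $d=0$, then $\hat c=0$ and the coverage is one.

## 2. Previous proofs and what is new

**The original proof.** Lemma A.1 of [1] extends Lemma 4 of Donoho [3]. It moves $g^*$ along a segment, expands the norm inside $\omega$, and reaches a contradiction, with a separate case when the first-order term vanishes. A symmetric argument treats $f^*$. The proof then evaluates the bias at $f^*$ and the excess length at $g^*$. Optimality comes from a second contradiction, which applies the Neyman–Pearson lemma to an auxiliary function between $f^*$ and $g^*$.

**The simplest earlier route I know.** One can replace Lemma A.1 by the argument of Cai and Low [2, Theorem 2], which follows Low [9]. In our notation, they differentiate $L(g-f)-d\|K(g-f)\|$ along segments from $g^*$ and from $f^*$, and then evaluate the bias at these points. This also needs the extremal pair. To construct the estimator without one, they assume closed classes, distinguish four cases, truncate to balls, apply an existence lemma from [3], and pass to a weak limit [2, Lemma 1 and Theorem 3].

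**What is new.** We prove optimality first and identify the interval afterwards.

1. The proof of Theorem 1 uses no perturbation of the extremal pair, no differentiation, no contradiction and no case distinction. The extremal properties of $f^*$ and $g^*$ both follow from one chain of inequalities with equal ends.
2. Attainment of the modulus is used only to write the weights in closed form. Part (a) needs no attainment, closedness or compactness.
3. One short lemma does the work of both auxiliary lemmas of [1] and of the limiting construction in [2].

When an extremal pair exists, the derivative computation of Cai and Low is itself short. The saving over that route is then in the steps around it. The saving is larger when no such pair exists.

The ingredients are classical. The lemma below is a form of the Hahn–Banach sandwich theorem, proved with the usual Lipschitz envelope. Using separation to obtain optimal affine methods is standard in deterministic optimal recovery, going back to Smolyak and to Sukharev [12]; see Foucart [5] for a recent use. Juditsky and Nemirovski [7] and Polyanskiy and Wu [10] obtain affine estimators from minimax theorems and prove optimality up to constant factors. Our lower bound is a direct form of the two-point argument in [1]. The contribution is the resulting proof of the exact theorem, which I have not found in the literature.

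## 3. Proof of Theorem 1

We use two textbook facts. The appendix recalls why they hold.

**(NP) Neyman–Pearson.** If $P_f(A)\le\alpha$, then $P_g(A)\le\Phi(\|K(g-f)\|/\sigma-z)$.

**(S) Supporting hyperplane.** If $\Omega:H\to\mathbb R$ is concave and $d$-Lipschitz, there is $w\in H$ with $\|w\|\le d$ and $\Omega(y)\le\Omega(0)+\langle w,y\rangle$ for all $y$.

**Lemma.** *Let $D$ be any nonempty convex set, $\ell$ a linear functional, $b\in\mathbb R$ and $d\ge0$. If $\ell h\le b+d\|Kh\|$ on $D$, then there is $w\in H$ with $\|w\|\le d$ such that $\ell h\le b+\langle w,Kh\rangle$ on $D$.*

*Proof.* Put $\Omega(y)=\sup_{h\in D}\{\ell h-d\|Kh-y\|\}$. This is a supremum of $d$-Lipschitz functions and $\Omega(0)\le b$, so $\Omega$ is finite and $d$-Lipschitz. It is concave because $D$ is convex and the expression in braces is jointly concave in $(h,y)$. By (S), $\ell h\le\Omega(Kh)\le b+\langle w,Kh\rangle$ for $h\in D$. ∎

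**Step 1: lower bound.** Let $c$ be valid, and let $f\in\mathcal F$ and $g\in\mathcal G$ satisfy $\|K(g-f)\|<\delta$. Since $P_f(c>Lf)\le\alpha$, (NP) gives
$$P_g(Lg-c<Lg-Lf)=P_g(c>Lf)<\beta .$$
Thus $Q_\beta(c)\ge Lg-Lf$. By (1), $Q_\beta(c)\ge\omega(\delta)$.

**Step 2: upper bound.** By (2), $Lh\le b+d\|Kh\|$ on $D$. Take $w$ from the Lemma and put $e(f)=Lf-\langle w,Kf\rangle$. Then $e(g)-e(f)\le b$ for all $g\in\mathcal G$ and $f\in\mathcal F$. So $a=\inf_{\mathcal F}e$ is finite, and
$$e-a\ge0\ \text{ on }\mathcal F,\qquad e-a\le b\ \text{ on }\mathcal G.\tag{3}$$
Define $c_w=a+\langle w,Y\rangle-z\sigma\|w\|$. Under $P_f$,
$$Lf-c_w\ \sim\ \big(e(f)-a\big)+\|w\|\,\sigma(z+Z).\tag{4}$$
The variable $\sigma(z+Z)$ is nonnegative with probability $1-\alpha$, and its $\beta$-quantile is $\delta$. By (3), $c_w$ is therefore valid and $Q_\beta(c_w)\le b+d\delta=\omega(\delta)$. This proves (a).

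**Step 3: the equality case.** Under the hypotheses of (b),
$$b+d\delta=Lh^*\le b+\langle w,Kh^*\rangle\le b+d\delta ,$$
so both inequalities are equalities.

The second is the equality case of Cauchy–Schwarz, and it forces $w=dKh^*/\delta$. Hence $\hat L$ is $\langle w,Y\rangle$ plus a constant. Subtracting its maximum bias leaves $\langle w,Y\rangle+a$, so $\hat c=c_w$.

The first says that $e(g^*)-e(f^*)=b$. By (3), the shift $e-a$ in (4) then takes its minimum $0$ over $\mathcal F$ at $f^*$ and its maximum $b$ over $\mathcal G$ at $g^*$. So coverage is smallest at $f^*$, where it equals $P(z+Z\ge0)=1-\alpha$ if $d>0$. Likewise, every quantile of excess length is largest at $g^*$. ∎

## 4. The two-sided theorem from the same lemma

A confidence set $\mathcal C\subseteq\mathbb R$ is *valid* if $P_f(Lf\in\mathcal C)\ge1-\alpha$ for all $f\in\mathcal F$. We allow randomization and require $1\{\theta\in\mathcal C\}$ to be jointly measurable in $\theta$ and the data. Write $\lambda$ for Lebesgue measure. Fix $g\in\mathcal F$ and put
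$$\rho(\theta)=\inf\{\|K(g-f)\|:f\in\mathcal F,\ Lf=\theta\},\qquad T=\sigma(z-Z),$$
with $\inf\emptyset=\infty$.

**Theorem 2.** *Over all valid confidence sets,*
$$\min_{\mathcal C}E_g\lambda(\mathcal C)=(1-\alpha)\,E\big[\omega(T;\mathcal F,\{g\})+\omega(T;\{g\},\mathcal F)\ \big|\ T>0\big].$$
*The minimum is attained by inverting a family of tests. If $\rho(\theta)>0$ is attained at $f_\theta$, the test of $\theta$ rejects when $\langle K(g-f_\theta),Y\rangle$ exceeds its $1-\alpha$ quantile under $f_\theta$. If $\rho(\theta)=0$, it rejects at random with probability $\alpha$.*

This is Theorem 3.2 of [1] without the assumption that $f_\theta$ exists for every real $\theta$. Where $\rho(\theta)=0$, the test statistic in [1] vanishes, and we have made the randomization explicit. As in [1], we use Pratt's identity [11]. We do not need the result on testing convex hypotheses that [1] quotes from [6], nor an inverse modulus.

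*Proof.* Let $\mathcal C$ be valid. Apply (NP) to the event $\{\theta\notin\mathcal C\}$ and to each $f\in\mathcal F$ with $Lf=\theta$. This gives
$$P_g(\theta\in\mathcal C)\ge\Phi(z-\rho(\theta)/\sigma)=P(\rho(\theta)<T).\tag{5}$$

We construct a valid set with equality in (5) for every $\theta$. Exclude $\theta$ if $\rho(\theta)=\infty$. Include all $\theta$ with $\rho(\theta)=0$ on one independent event of probability $1-\alpha$.

Now let $\rho=\rho(\theta)\in(0,\infty)$. Apply the Lemma to $\{g-f:f\in\mathcal F,\ Lf=\theta\}$ with $\ell=0$, $b=-\rho$ and $d=1$. It gives $u_\theta$ with $\|u_\theta\|\le1$ such that, for all these $f$,
$$\langle u_\theta,K(g-f)\rangle\ge\rho,\qquad\text{and hence}\qquad
\|K(g-f)-\rho u_\theta\|^2\le\|K(g-f)\|^2-\rho^2 .$$
So $K(g-f_n)\to\rho u_\theta$ along every minimizing sequence. In particular $\|u_\theta\|=1$, and $\rho u_\theta=K(g-f_\theta)$ if $f_\theta$ exists. Include $\theta$ exactly when
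$$\langle u_\theta,Y-Kg\rangle+\rho\le\sigma z .$$
The left side is normal with variance $\sigma^2$. Its mean is at most $0$ under each $f\in\mathcal F$ with $Lf=\theta$, which gives validity. Its mean is $\rho$ under $g$, which gives equality in (5). If $f_\theta$ exists, the left side equals $\langle u_\theta,Y-Kf_\theta\rangle$, so this is the stated test. Measurability is checked in the appendix.

By Tonelli's theorem, $E_g\lambda(\mathcal C)=\int P_g(\theta\in\mathcal C)\,d\theta$. The minimum is therefore
$$\int P(\rho(\theta)<T)\,d\theta=E\,\lambda\{\theta:\rho(\theta)<T\}.$$
The set $\{\rho<t\}$ is empty for $t\le0$. For $t>0$ it is the interval $\{Lf:f\in\mathcal F,\ \|K(g-f)\|<t\}$. By (1), its endpoints are $Lg-\omega(t;\mathcal F,\{g\})$ and $Lg+\omega(t;\{g\},\mathcal F)$. Since $P(T>0)=1-\alpha$, the formula follows. ∎

## 5. Remarks

**Attainment can fail for closed classes in finite dimension.** Take
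$$\mathcal F=\mathcal G=\{(x,r,\theta)\in\mathbb R^3:|r|\le1-e^{-x}\},\qquad K(x,r,\theta)=(x,\theta+r),\qquad L(x,r,\theta)=\theta .$$
Then $\omega(t)=t+2$, and the supremum is never attained, so Theorem 3.1 of [1] does not apply. Theorem 1(a) shows that $Y_2-1-z\sigma$ is optimal.

**The general bias–variance tradeoff.** The construction of $w$ and $a$ in Step 2 uses only convexity and (2). It does not need $\mathcal G\subseteq\mathcal F$, or that the line $b+dt$ touch $\omega$. Take any $d\ge0$ with $b=\sup_{t\ge0}(\omega(t)-dt)<\infty$. By (3), the estimator $a+b/2+\langle w,Y\rangle$ has bias at most $b/2$ on $\mathcal F$ and at least $-b/2$ on $\mathcal G$. Its variance is at most $\sigma^2d^2$. These are the bounds of [2, Theorem 3], without closedness.

## Appendix: standard details

**(NP).** Put $r=\|K(g-f)\|/\sigma$. If $r=0$, the two laws coincide. Otherwise $X=\langle K(g-f),Y-Kf\rangle/(\sigma^2r)$ is $N(0,1)$ under $f$ and $N(r,1)$ under $g$, and $dP_g/dP_f=e^{rX-r^2/2}$. By the Neyman–Pearson lemma [8, Theorem 3.2.1], the most powerful level-$\alpha$ test rejects when $X>z$. Its power is $\Phi(r-z)$.

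**(S).** This is the existence of a supergradient of a continuous concave function [4, Chapter I, Proposition 5.2]. It also follows from the projection theorem. The closed convex cone generated by $\{(y,s):s\le\Omega(y)-\Omega(0)\}$ lies in $\{s\le d\|y\|\}$, so it does not contain $(0,1)$. Let $n$ be $(0,1)$ minus its projection onto this cone. Then $n$ has nonpositive inner product with the cone, and its last coordinate is $\|n\|^2>0$. Rescaling $n$ to $(-w,1)$ gives the inequality in (S). Taking $y=-w$ gives $\|w\|\le d$.

**Measurability in Theorem 2.** The function $\rho$ is convex, so it is Borel and is continuous in the interior of the interval $L\mathcal F$. Put $v_\theta=\rho(\theta)u_\theta$, with $v_\theta=0$ where $\rho(\theta)=0$. The parallelogram law, applied to minimizing sequences for $\theta$ and $\theta'$, gives
$$\|v_\theta-v_{\theta'}\|^2\le2\rho(\theta)^2+2\rho(\theta')^2-4\rho\big(\tfrac{\theta+\theta'}2\big)^2 .$$
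So $v_\theta$ is continuous in that interior, and $\theta\mapsto u_\theta$ is Borel with separable range. Let $(\psi_i)$ be an orthonormal basis of the closed span of this range. Then $\limsup_n\sum_{i\le n}\langle u_\theta,\psi_i\rangle\langle\psi_i,Y\rangle$ is a jointly measurable version of $\langle u_\theta,Y\rangle$ under every $P_f$.
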